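\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\VR}[2]{\operatorname{Rips}_{#1}(#2)}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Z}{\mathbb Z}

\title{Gromov Hyperbolicity, Critical Simplices, and the Optimal Threshold\\ in Rips' Contractibility Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauer and Roll showed that the Vietoris--Rips filtration of a finite $\delta$-hyperbolic $\nu$-geodesic metric space collapses above the threshold $4\delta+2\nu$, and left open whether this is tight for $\delta>0$. We lower the threshold in every dimension: a single discrete gradient compatible with the filtration has no critical $j$-simplex of diameter above $2\nu+4\delta(1-\frac1{2^j-1})$. This gives a strictly smaller collapsibility threshold for each finite space with $\delta>0$, and the same method gives connectivity bounds for infinite spaces. We also prove that $4\delta+2\nu$ is the optimal dimension-free threshold for all $\delta$ and $\nu$. In particular, the constant $4$ in Rips' Contractibility Lemma is best possible, even for finite metric graphs.
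\end{abstract}

\section{Introduction}

The \emph{Vietoris--Rips complex} $\VR tX$ of a nonempty metric space $X$ has as simplices the nonempty finite subsets of $X$ of diameter at most $t$. A basic question, both in geometric group theory and in topological data analysis, is how large $t$ must be for this complex to have trivial topology. For tree-like spaces the answer is governed by two parameters. The space $X$ is \emph{$\delta$-hyperbolic} if all $x,y,z,w\in X$ satisfy
\begin{equation}\label{eq:four}
d(x,y)+d(z,w)\le \max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta .
\end{equation}
It is \emph{$\nu$-geodesic} if, whenever $d(x,y)=r+s$ with $r,s\ge0$, some $z\in X$ satisfies $d(x,z)\le r+\nu$ and $d(y,z)\le s+\nu$. Geodesic spaces are $0$-geodesic.

Rips' Contractibility Lemma \cite{Gromov} states that $\VR tX$ is contractible if $X$ is geodesic and $\delta$-hyperbolic and $t>0$ is at least $4\delta$. Bauer and Roll proved a filtered version for finite spaces.

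\begin{theorem}[Bauer--Roll \cite{BR}]\label{thm:BR}
If $X$ is finite, $\delta$-hyperbolic and $\nu$-geodesic, then one discrete gradient induces collapses $\VR uX\searrow\VR tX\searrow\{*\}$ for all $u>t\ge4\delta+2\nu$.
\end{theorem}

They note that the bound is sharp for tree metrics, and they leave its tightness for positive hyperbolicity open. We show that it can be lowered in each dimension, but not in all dimensions at once. For $j\ge1$ put
\begin{equation}\label{eq:T}
T_j=2\nu+\min\Bigl\{\Bigl(1-\frac1{2^j-1}\Bigr)4\delta,\ \Bigl(1-\frac1{2^{j-1}}\Bigr)(4\delta+2\nu)\Bigr\}.
\end{equation}
These numbers are nondecreasing in $j$ and converge to $4\delta+2\nu$. If $\delta>0$, each of them is strictly below this limit. Our first main result attaches the threshold $T_j$ to dimension $j$.

\begin{theorem}\label{thm:gradient}
Let $X$ be a finite $\delta$-hyperbolic $\nu$-geodesic metric space. The full simplex on $X$ has a discrete gradient in which paired simplices have equal diameter and, for each $j\ge1$, every critical $j$-simplex has diameter at most $T_j$. In particular, every Vietoris--Rips persistence interval $[b,b')$ in degree $j\ge1$ satisfies $b\le T_j$ and $b'\le T_{j+1}$.
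\end{theorem}

\begin{corollary}\label{cor:collapse}
With $X$ as above, let $q\ge1$ be an upper bound for the dimension of $\VR{4\delta+2\nu}X$, for instance $q=\card X$. Then one discrete gradient induces collapses
\[\VR uX\searrow\VR tX\searrow\{*\}\qquad\text{for all }u>t\ge T_q .\]
\end{corollary}

This contains Theorem~\ref{thm:BR}, and its threshold is strictly smaller whenever $\delta>0$. The connectivity statement behind it needs no finiteness or compactness assumption.

\begin{theorem}\label{thm:conn}
Let $X$ be any $\delta$-hyperbolic $\nu$-geodesic metric space and let $j\ge1$. Then $\VR tX$ is $(j-1)$-connected for every $t>T_j$.
\end{theorem}

\begin{example}
We always have $T_1=2\nu$, $T_2\le2\nu+\frac83\delta$ and $T_3\le2\nu+\frac{24}7\delta$. For $\nu=0$ we have $T_j=(4-2^{3-j})\delta$. Thus the complexes of a geodesic space are $2$-connected above $3\delta$, $3$-connected above $\frac72\delta$, and so on.
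\end{example}

Our second main result answers the question of Bauer and Roll. We say that a class is \emph{born at $t$ in degree $j$} if it lies in $H_j(\VR tX;\Z/2)$ but not in the image of $H_j(\VR sX;\Z/2)$ for any $s<t$. Such a class is nonzero.

\begin{theorem}\label{thm:sharp}
Let $\delta>0$, $\nu\ge0$ and $t>0$. Assume that either
\begin{enumerate}
\item[(a)] $j\ge4$ and $t<2\nu+\frac{N}{N+16}\,4\delta$, where $N=\lfloor\log_2j\rfloor$, or
\item[(b)] $j=2$, $\nu\ge\frac23\delta$ and $t<T_2=2\nu+\frac83\delta$.
\end{enumerate}
Then there is a $\delta$-hyperbolic $\nu$-geodesic space $X$ with a class born at $t$ in degree $j$. It can be chosen finite if $\nu>0$, and to be a finite metric graph if $\nu=0$.

In particular, for every $0<t<4\delta+2\nu$ there is such a space for which $\VR tX$ is not contractible.
\end{theorem}

For $\delta=0$, two points at distance $2\nu$ already show that $2\nu$ is optimal. So $4\delta+2\nu$ is the exact dimension-free threshold for all values of the parameters. The same two points show that $T_1$ is optimal in Theorem~\ref{thm:gradient}, and by~(b) so is $T_2$ when $\nu\ge\frac23\delta$. We do not determine the optimal threshold for the other individual dimensions; see Remark~\ref{rem:open}.

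The bound $4\delta$ has also been derived from injective hulls by Lim, Mémoli and Okutan \cite{LMO}; see Lang \cite{Lang} for the underlying estimate. The bound $T_1$ on births in degree $1$ is known \cite{CdSO,BR}. For sufficiently regular compact geodesic spaces, Virk's description of degree~$1$ persistence by geodesic circles \cite{Virk} bounds deaths in that degree by $\frac43\delta$, which is better than our $T_2=2\delta$. Our upper bounds iterate Rips' idea of removing points in order of their distance from a base point. Morse-theoretic connectivity criteria based on the diameter, or on the distance from a base point, appear in \cite{Zaremsky,HZ,MW}. The new ingredient here is an estimate for how deep a point can be placed in an iterated link. Our examples detect homology by a cross-polytope containing a maximal simplex, a device used for instance by Adams and Virk \cite{AV}.

\section{Preliminaries}

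\subsection{Discrete gradients and reducible graphs}

A \emph{discrete gradient} on a finite family of finite sets is an acyclic matching in its Hasse diagram, each pair consisting of a set and one of its facets. Unmatched sets are \emph{critical}. We use two standard facts.

\begin{proposition}[Hersh {\cite[Lemma 4.1]{Hersh}}; Jonsson {\cite[Lemma 4.2]{Jonsson}}]\label{prop:union}
Let such a family be partitioned into blocks $F_0,\dots,F_n$ so that $\sigma\subseteq\tau$, $\sigma\in F_i$ and $\tau\in F_l$ imply $i\le l$. Then any union of discrete gradients on the blocks is a discrete gradient.
\end{proposition}

\begin{proposition}[Forman \cite{Forman}]\label{prop:forman}
Let $L\subseteq K$ be finite simplicial complexes, and consider a discrete gradient on $K$ that pairs no simplex of $L$ with one outside $L$. If $K\setminus L$ contains no critical $j$-simplex, then $H_j(K,L)=0$. If it contains no critical simplex at all, then the gradient induces a collapse $K\searrow L$.
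\end{proposition}

Let $H$ be a possibly infinite graph and $m$ a vertex. A vertex is \emph{remote} from $m$ if it is neither equal nor adjacent to $m$. Suppose the remote vertices are well-ordered. The \emph{lower link} of a remote vertex $w$ is the subgraph induced on those neighbors of $w$ that are adjacent to $m$, or are remote and precede $w$. The next notion is a variant of nonevasiveness \cite{KSS} with bounded recursion depth.

\begin{definition}
Every graph, including the empty one, is \emph{$0$-reducible}. A graph is \emph{$(k+1)$-reducible} if it has a vertex $m$ and a well-ordering of the vertices remote from $m$ such that all lower links are $k$-reducible.
\end{definition}

Thus $1$-reducible means nonempty.

\begin{lemma}\label{lem:red}
Let $H$ be $k$-reducible.
\begin{enumerate}
\item[(a)] The clique complex of $H$ is $(k-2)$-connected.
\item[(b)] If $H$ is finite, the family of all cliques of $H$, including $\emptyset$, has a discrete gradient whose critical cliques have at least $k$ vertices.
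\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are vacuous for $k=0$. Assume that they hold for $k$, and let $H$ be $(k+1)$-reducible with distinguished vertex $m$.

For (a), note that $m$ and its neighbors span a cone. Add the remote vertices in their order. Each addition cones off the clique complex of a lower link, which is $(k-2)$-connected, and so it preserves $(k-1)$-connectedness. Limit stages preserve it as well, since spheres are compact.

For (b), let the first block consist of the cliques without remote vertices. It is perfectly matched by adding or removing $m$. Sort the other cliques into blocks according to their last remote vertex $w$. The block of $w$ consists of the sets $\rho\cup\{w\}$, with $\rho$ a possibly empty clique of the lower link of $w$. By induction it has a gradient whose critical sets have at least $k+1$ vertices. Now apply Proposition~\ref{prop:union}.
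\end{proof}

\subsection{Cross-polytopes and shifted metrics}

For $j\ge1$, a \emph{$j$-frame at scale $t>0$} in a metric space $X$ consists of points $e_0,\dots,e_j$, together with points $f_0,\dots,f_j$ different from all $e_i$, such that
\begin{itemize}
\item $d(e_i,e_l)=t$, $d(e_i,f_l)\le t$ and $d(f_i,f_l)\le t$ for $i\ne l$, and
\item every point of $X\setminus\{e_0,\dots,e_j\}$ has distance greater than $t$ from some $e_i$.
\end{itemize}

\begin{lemma}[cf.\ {\cite[Section 4]{AV}}]\label{lem:frame}
If $X$ has a $j$-frame at scale $t$, then it has a class born at $t$ in degree $j$.
\end{lemma}

\begin{proof}
The conditions force $d(e_i,f_i)>t$, so the $2j+2$ points are distinct. Choosing one of $e_i,f_i$ for each $i$ gives a simplex of $\VR tX$, and the sum of all these simplices is a cycle modulo~$2$. The simplex $\{e_0,\dots,e_j\}$ is maximal, so its indicator cochain is a cocycle. This cocycle takes the value $1$ on our cycle and vanishes on all chains of $\VR sX$ for $s<t$.
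\end{proof}

Adding a constant to all distances moves a frame to a larger scale without affecting the hyperbolicity. We need this also for functions that satisfy the triangle inequality only approximately.

\begin{lemma}\label{lem:shift}
Let $\mu>0$, and let $\rho\colon X\times X\to[0,\infty)$ be symmetric and zero on the diagonal. Assume that $\rho$ satisfies \eqref{eq:four}, the condition defining $\nu$-geodesic spaces, and $\rho(x,y)\le\rho(x,z)+\rho(z,y)+2\mu$. Then $d(x,y)=\rho(x,y)+2\mu$ for $x\ne y$ defines a $\delta$-hyperbolic $(\nu+\mu)$-geodesic metric.
\end{lemma}

\begin{proof}
The triangle inequality is immediate. For four distinct points both sides of \eqref{eq:four} increase by $4\mu$, and for other quadruples \eqref{eq:four} holds in every metric space. Let $x\ne y$ and $r+s=d(x,y)$. If $r<\mu$, then $z=x$ is a suitable point, and if $s<\mu$, then $z=y$ is. Otherwise choose $z$ with $\rho(x,z)\le r-\mu+\nu$ and $\rho(y,z)\le s-\mu+\nu$.
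\end{proof}

\section{Critical simplices of Vietoris--Rips filtrations}

This section proves the upper bounds. The links that arise are essentially intersections of balls. We show that passing to a lower link roughly halves the depth at which a point can be placed in such an intersection.

Let $X$ be $\delta$-hyperbolic and $\nu$-geodesic, and fix $j\ge1$ and $t>T_j$. If $t>4\delta+2\nu$, we increase $\delta$ until equality holds; then $\delta>0$, so $t>T_j$ remains true. We may therefore assume that $g:=4\delta+2\nu-t\ge0$. Put
\[
\lambda=\min\{g,\ g/2+\nu\},\qquad h_0=t/2-\nu=2\delta-g/2,\qquad h_{k+1}=(h_k-\lambda)/2 .
\]
Note that $\lambda\ge g/2$. The sequence $h_k=2^{-k}(h_0+\lambda)-\lambda$ is decreasing, and $h_{j-1}>0$ if and only if $h_0>(2^{j-1}-1)\lambda$. With $g$ in place of $\lambda$, this inequality reads $(2^j-1)g<4\delta$. With $g/2+\nu$ in place of $\lambda$, it reads $g+2\nu<2^{1-j}(4\delta+2\nu)$. By \eqref{eq:T}, the assumption $t>T_j$ says that one of these two inequalities holds. Hence
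\[h_0>h_1>\dots>h_{j-1}>0 .\]

A \emph{depth function} is a function of the form
\[\beta(v)=\min_{(z,R)\in B}\bigl(R-d(v,z)\bigr),\]
where $B\subseteq X\times\mathbb R$ is finite; for $B=\emptyset$ it is the constant $\infty$.

\begin{lemma}\label{lem:depth}
Let $0\le k<j-1$, let $\beta$ be a depth function, and let $m,w\in X$ satisfy $\beta(m)\ge h_k$, $\beta(w)\ge0$ and $D:=d(m,w)\ge t$. Then there is a point $m'$ with
\[\beta(m')\ge h_{k+1},\qquad d(m',w)\le t-h_{k+1},\qquad d(m',m)\le D-h_{k+1}.\]
\end{lemma}

\begin{proof}
Write $h=h_k$ and $h'=h_{k+1}$, so that $h=2h'+\lambda$.

First assume $D\ge4\delta+2\nu-\lambda$. From $h\le h_0$ and $\lambda\ge g/2$ we get
\begin{equation}\label{eq:room}
2h'+2\delta+2\nu=h-\lambda+2\delta+2\nu\le4\delta+2\nu-g=t .
\end{equation}
In particular $s:=h'+2\delta+\nu\le D$. Since $X$ is $\nu$-geodesic, there is a point $m'$ with
\[d(m',m)\le D-h'-2\delta,\qquad d(m',w)\le h'+2\delta+2\nu .\]
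Together with \eqref{eq:room}, this gives the two distance bounds. For $(z,R)\in B$ we have $d(w,z)\le R$ and $d(m,z)\le R-h$, so \eqref{eq:four} yields
\begin{align*}
d(m',z)&\le\max\{d(m',m)+d(w,z),\ d(m',w)+d(m,z)\}+2\delta-D\\
&\le\max\{R-h',\ R-h'+(4\delta+2\nu-\lambda-D)\}=R-h' .
\end{align*}
Hence $\beta(m')\ge h'$.

Now assume $D<4\delta+2\nu-\lambda=t+g-\lambda$. As $D\ge t$, we have $\lambda<g$, so $\lambda=g/2+\nu$ and $D<t+\lambda-2\nu$. The number $r:=h-h'-\nu=h'+\lambda-\nu$ satisfies $0\le r\le h\le D$. Choose $m'$ with
\[d(m',m)\le r+\nu=h-h',\qquad d(m',w)\le D-r+\nu=D-h'-\lambda+2\nu .\]
The first bound gives $d(m',m)\le D-h'$ and, by the triangle inequality, $\beta(m')\ge h'$. The second gives $d(m',w)\le t-h'$.
\end{proof}

\begin{proposition}\label{prop:links}
Let $t>T_j$. Let $H$ be a graph on $X$ in which distinct points at distance less than $t$ are adjacent and points at distance greater than $t$ are not.
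\begin{enumerate}
\item[(a)] If $d(x,y)=t$, the subgraph induced on the common neighbors of $x$ and $y$ is $j$-reducible.
\item[(b)] The graph $H$ is $(j+1)$-reducible.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $0<\epsilon<h_{j-1}/2$. Say that $W\subseteq X$ \emph{fits} a depth function $\beta$ if
\[\{\beta>2\epsilon\}\subseteq W\subseteq\{\beta\ge0\},\]
and write $H[W]$ for the induced subgraph.

Suppose that $W$ fits $\beta$ and $m\in W$. Well-order the vertices $w$ of $H[W]$ that are remote from $m$ so that $\lfloor d(m,w)/\epsilon\rfloor$ is nondecreasing. For such a $w$ we have $D:=d(m,w)\ge t$. We claim that the vertex set $W_w$ of its lower link fits
\[\beta_w(v)=\min\{\beta(v),\ t-d(v,w),\ D+\epsilon-d(v,m)\}.\]
Indeed, a point $v\in W_w$ lies in $W$ and has $d(v,w)\le t$. It is adjacent to $m$ or precedes $w$, and in both cases $d(v,m)\le D+\epsilon$. Conversely, $\beta_w(v)>2\epsilon$ implies $v\in W$, $d(v,w)<t$ and $d(v,m)<D-\epsilon$. Then $v\notin\{m,w\}$, the point $v$ is adjacent to $w$, and $v$ precedes $w$ if it is remote. This proves the claim.

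Next we show the following by downward induction on $k\in\{0,\dots,j-1\}$:
\begin{equation}\label{eq:ind}
\text{if $W$ fits $\beta$ and $\beta(m)\ge h_k$ for some $m\in X$, then $H[W]$ is $(j-k)$-reducible.}
\end{equation}
Since $h_k>2\epsilon$, we have $m\in W$, which settles the case $k=j-1$. For $k<j-1$, use the well-ordering above. For each remote $w$, Lemma~\ref{lem:depth} gives a point $m'$ with $\beta_w(m')\ge h_{k+1}$. By induction all lower links are $(j-k-1)$-reducible, and \eqref{eq:ind} follows.

For (a), the set of common neighbors fits $\beta(v)=\min\{t-d(v,x),\,t-d(v,y)\}$. There is a point $m$ within $t/2+\nu$ of both $x$ and $y$. It has $\beta(m)\ge h_0$, so \eqref{eq:ind} applies.

For (b), take $W=X$, $\beta=\infty$ and any $m\in X$. For each remote $w$ there is a point $m'$ with $d(m',w)\le t/2+\nu$ and $d(m',m)\le D-t/2+\nu$. It has $\beta_w(m')\ge h_0$, so every lower link is $j$-reducible by \eqref{eq:ind}.
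\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Apply Proposition~\ref{prop:links}(b) and Lemma~\ref{lem:red}(a) to the $1$-skeleton of $\VR tX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
Order the edges of the full simplex on $X$ by length, breaking ties arbitrarily. Let the vertices form the first block, and sort the other simplices into blocks according to their last edge.

Consider an edge $e=\{x,y\}$ of length $t$, and let $H$ be the graph formed by the edges preceding~$e$. The block of $e$ consists of the sets $e\cup\rho$, where $\rho$ is a possibly empty clique of $H$ on the common neighbors of $x$ and $y$. All these simplices have diameter $t$. Let $k$ be the largest integer in $\{1,\dots,\card X\}$ with $t>T_k$, or $k=0$ if there is none. By Proposition~\ref{prop:links}(a) and Lemma~\ref{lem:red}(b), the block has a gradient whose critical simplices have at least $k+2$ vertices. A critical $j$-simplex in this block thus has $k<j<\card X$, and so $t\le T_j$ by the choice of $k$.

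By Proposition~\ref{prop:union}, the union of these gradients is a gradient with the required properties. By Proposition~\ref{prop:forman}, $H_j(\VR uX,\VR tX)=0$ for $u>t\ge T_j$. The long exact sequence shows that above $T_j$ no class is born in degree $j$ and none dies in degree $j-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:collapse}]
Take the gradient from Theorem~\ref{thm:gradient}. Its critical simplices have diameter at most $4\delta+2\nu$, hence dimension at most $q$, and hence diameter at most $T_q$. So it induces $\VR uX\searrow\VR tX$ for $u>t\ge T_q$. In particular, the full simplex collapses to $K:=\VR{T_q}X$, which is therefore contractible.

As $X$ is finite, $K=\VR tX$ for some $t>T_q$. Apply Proposition~\ref{prop:links}(b) and Lemma~\ref{lem:red}(b), and discard the pair containing $\emptyset$. This gives a gradient on $K$ with one critical vertex and all other critical simplices of dimension at least $q$. Since $\dim K\le q$ and $K$ has Euler characteristic $1$, there are no other critical simplices. Use this gradient on $K$ and the previous one outside $K$. Propositions~\ref{prop:union} and~\ref{prop:forman} complete the proof.
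\end{proof}

\section{Optimality of the thresholds}

We now construct the spaces in Theorem~\ref{thm:sharp}. Their points are nonnegative integer vectors indexed by $\{0,\dots,j\}$. The $i$th coordinate measures closeness to a point $e_i$, and the main task is to find short paths along which some coordinate always vanishes. We write $\|\cdot\|$ for the maximum norm.

Both constructions use the following estimate. For a symmetric function $\rho$ and points $x,y,z,w$, abbreviate
\[S=\max\{\rho(x,z)+\rho(y,w),\ \rho(x,w)+\rho(y,z)\}.\]
This quantity is unchanged if $x$ and $y$, or $z$ and $w$, are swapped.

\begin{lemma}\label{lem:two}
Let $K,\kappa\ge0$, and let $\rho$ be a symmetric function on a set of vectors $a$ satisfying $a_i+a_l\le K$ for $i\ne l$. Assume that for all $a,b$ in this set and all $i\ne l$,
\begin{equation}\label{eq:pair}
(b_i-a_i)+(a_l-b_l)>\kappa\quad\Longrightarrow\quad\rho(a,b)\ge K-\kappa-a_i-b_l .
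\end{equation}
Let $x,y,z,w$ be points and $i,l$ indices such that $\rho(x,v)\ge x_i-v_i$ and $\rho(z,v)\ge z_l-v_l$ for all points $v$. Then $(x_i-y_i)+(z_l-w_l)\le S+\kappa$.
\end{lemma}

\begin{proof}
Put $\Delta=(w_i-y_i)+(y_l-w_l)$. The left-hand side equals
\[(x_i-w_i)+(z_l-y_l)+\Delta\le\rho(x,w)+\rho(y,z)+\Delta,\]
which suffices if $\Delta\le\kappa$. Otherwise $i\ne l$, and \eqref{eq:pair} gives $\rho(y,w)\ge K-\kappa-y_i-w_l$. Add to this the inequality $\rho(x,z)\ge x_i-z_i\ge x_i+z_l-K$.
\end{proof}

\subsection{A metric graph with homology near $4\delta$}

Let $N\ge2$ and $j\ge2^N$. Let $V$ be the set of vectors $a\in\Z_{\ge0}^{j+1}$ such that
\begin{enumerate}
\item[(V1)] $a_i+a_l\le2N$ for $i\ne l$;
\item[(V2)] some coordinate of $a$ is zero;
\item[(V3)] for $1\le k\le N-1$, at most $2^{N-k}$ coordinates of $a$ exceed $k$.
\end{enumerate}
By (V1), the bound in (V3) also holds for $k=N$. Join $a,b\in V$ by an edge if
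\begin{enumerate}
\item[(E1)] $\|a-b\|=1$;
\item[(E2)] $a_k=b_k=0$ for some $k$;
\item[(E3)] whenever $b_i=a_i+1$ and $b_l=a_l-1$, we have $a_i+a_l\ge N$.
\end{enumerate}
Condition (E3) is symmetric, since in that situation $a_i+a_l=b_i+b_l$.

Let $u_i$ be the $i$th unit vector and $e_i=2Nu_i$. For $i\ne l$, the vertices $(2N-s)u_i+su_l$ with $0\le s\le 2N$ form a path $P_{il}$ from $e_i$ to $e_l$. Give the edges of these paths length $1$, and all other edges length $1+\frac1{2N}$. Let $\Gamma$ be the resulting metric graph, including the interior points of edges, and let $d$ be its path metric. The next two lemmas show in particular that $\Gamma$ is connected, so it is a compact geodesic space.

\begin{lemma}\label{lem:path}
Let $x,y\in V$, and assume that their coordinatewise maximum $c$ satisfies (V2) and (V3). Then $x$ and $y$ are joined by a path with at most $L:=\max\{N,\|x-y\|\}$ edges.
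\end{lemma}

\begin{proof}
For $s\in\{0,\dots,L\}$ define
\[
p_i(s)=\max\{x_i-s,\ y_i-L+s\},\qquad q_i(s)=\min\{x_i+s,\ y_i+L-s,\ c_i\}.
\]
Since $L\ge\|x-y\|$, we have $p_i(s)\le q_i(s)$, with both equal to $x_i$ for $s=0$ and to $y_i$ for $s=L$. Let $a_i(s)$ be the point of the interval $[p_i(s),q_i(s)]$ nearest to $N$, that is,
\[a_i(s)=\max\{p_i(s),\ \min\{q_i(s),N\}\}.\]
Then $a(0)=x$, $a(L)=y$, $0\le a(s)\le c$ and $\|a(s+1)-a(s)\|\le1$. The bound $a(s)\le c$ gives (V2), (V3) and (E2).

To check (V1), we may assume $a_i(s)>N$. Then $a_i(s)$ equals $x_i-s$ or $y_i-L+s$, while $a_l(s)$ is at most both $x_l+s$ and $y_l+L-s$. So $a_i(s)+a_l(s)$ is at most $x_i+x_l$ or $y_i+y_l$.

To check (E3), assume that $a_i$ increases and $a_l$ decreases between $s$ and $s+1$. If $a_i(s+1)>N$ or $a_l(s)>N$, then $a_i(s)+a_l(s)\ge N$. Otherwise, at both times, $a_i=\min\{q_i,N\}$ and $a_l=\min\{q_l,N\}$. Each of these minima has just one increasing and one decreasing term. Hence $a_i(s)=x_i+s$ and $a_l(s+1)=y_l+L-s-1$, and so
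\[a_i(s)+a_l(s)=x_i+y_l+L\ge N .\]
Consecutive vectors $a(s)$ are therefore equal or adjacent.
\end{proof}

\begin{lemma}\label{lem:dist}
All $x,y\in V$ satisfy $\|x-y\|\le d(x,y)\le\max\{N,\|x-y\|\}+4$. Moreover, $d$ satisfies \eqref{eq:pair} on $V$ with $K=2N$ and $\kappa=N$.
\end{lemma}

\begin{proof}
The lower bound follows from (E1). For the upper bound, let $x^-$ be obtained from $x$ by lowering every positive coordinate by $1$. It lies in $V$ and is equal or adjacent to $x$. For $0\le k\le N-1$, at most $2^{N-k-1}$ of its coordinates exceed $k$. The same holds for $y^-$, so at most $2^{N-k}$ coordinates of $\max\{x^-,y^-\}$ exceed $k$. This is (V3) for $k\ge1$, and for $k=0$ it gives (V2) because $2^N<j+1$.

We have $\|x^--y^-\|\le\|x-y\|$. By Lemma~\ref{lem:path}, there is thus a path from $x$ to $y$ with at most $L+2$ edges, where $L=\max\{N,\|x-y\|\}\le2N$. Its length is at most $(L+2)(1+\frac1{2N})\le L+4$.

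For \eqref{eq:pair}, consider an edge path from $a$ to $b$, where $(b_i-a_i)+(a_l-b_l)>N$. If no step raises coordinate $i$ and lowers coordinate $l$ at once, then the difference of these coordinates grows by at most $1$ per step, and the path has more than $N$ edges. Otherwise, by (E3), the path visits a vertex $v$ with $v_i+v_l\ge N$. It then has at least $(v_i-a_i)+(v_l-b_l)\ge N-a_i-b_l$ edges.
\end{proof}

\begin{proposition}\label{prop:Gamma}
The space $\Gamma$ is $(\frac N2+8)$-hyperbolic and has a $j$-frame at scale $2N$.
\end{proposition}

\begin{proof}
Let $x,y,z,w$ be vertices, and define $S$ using $\rho=d$. Averaging the triangle inequalities through $z$ and through $w$ gives $d(x,y)\le S$, and likewise $d(z,w)\le S$. If $\|x-y\|\le N$ or $\|z-w\|\le N$, then Lemma~\ref{lem:dist} gives $d(x,y)+d(z,w)\le S+N+4$. Otherwise, after swapping if necessary, write $\|x-y\|=x_i-y_i$ and $\|z-w\|=z_l-w_l$. Lemmas~\ref{lem:dist} and~\ref{lem:two} give
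\[d(x,y)+d(z,w)\le(x_i-y_i)+(z_l-w_l)+8\le S+N+8 .\]
Every point of $\Gamma$ is within distance $1$ of a vertex. Replacing four points by such vertices changes each side by at most $4$. So \eqref{eq:four} holds on $\Gamma$ with $2\delta=N+16$.

Let $f_i\in V$ have $i$th coordinate $0$ and all other coordinates $1$, and let $i\ne l$. The path $P_{il}$ and Lemma~\ref{lem:dist} show that $d(e_i,e_l)=2N$. Both $f_i$ and $f_l$ are adjacent to the zero vector, so $d(f_i,f_l)\le2+\frac1N\le2N$. The maximum of $e_i$ and $f_l$ satisfies (V2) and (V3), so Lemma~\ref{lem:path} gives
\[d(e_i,f_l)\le(2N-1)\bigl(1+\tfrac1{2N}\bigr)<2N .\]

It remains to find a distant $e_k$ for every other point. Let $a$ be a vertex, and choose $k$ with $a_k=0$. Then $d(a,e_k)\ge2N$. If equality holds, a shortest path from $a$ to $e_k$ consists of $2N$ edges of length $1$, each raising coordinate $k$. Its first edge then lies on some $P_{ik}$, which forces $a=e_i$. Finally, let $v$ be an interior point of an edge $\{a,b\}$, and choose $k$ as in (E2). Then $d(v,e_k)>\min\{d(a,e_k),d(b,e_k)\}\ge2N$.
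\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Write $t=\theta\bigl(2\nu+\frac N{N+16}4\delta\bigr)$ with $0<\theta<1$, and put $\mu=\theta\nu$. Rescale $\Gamma$ so that its frame has scale $t-2\mu$. By Proposition~\ref{prop:Gamma}, the result is $\theta\delta$-hyperbolic and hence $\delta$-hyperbolic. If $\nu=0$, we let $X$ be this metric graph.

If $\nu>0$, let $X$ be a finite $(\nu-\mu)$-dense subset of it that contains the frame. Approximating points on geodesics by points of $X$ shows that $X$ is $(\nu-\mu)$-geodesic, as observed in \cite{BR}. Add $2\mu$ to all nonzero distances. By Lemma~\ref{lem:shift}, the new metric is $\delta$-hyperbolic and $\nu$-geodesic, and the frame now has scale $t$.

In both cases Lemma~\ref{lem:frame} provides the class. Letting $j\to\infty$ gives the last sentence of the theorem.
\end{proof}

\begin{remark}
Lang's bound $2\delta$ for the distance from a point of the injective hull to a geodesic $\delta$-hyperbolic space \cite[Proposition 1.3]{Lang}, stated here in our normalization, is also asymptotically attained by $\Gamma$. Since $\diam\Gamma\le2N+6$, there is an extremal function $f\le N+3$. Every $v\in\Gamma$ has distance at least $2N$ from some $e_i$. So the distance $f(v)$ from $f$ to $v$ is at least $N-3$, while $2\delta=N+16$.
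\end{remark}

\subsection{Critical triangles}

Let $M\ge2$ be an integer, and call a coordinate \emph{large} if it exceeds $2M$. Let $e_i\in\Z^3$ have $i$th coordinate $4M-1$ and the other two coordinates equal to $1$. Put
\[\Omega=\{a\in\Z_{\ge0}^3\mid a_i+a_l\le4M\text{ for }i\ne l,\ \min_ia_i=0\}\cup\{e_0,e_1,e_2\}.\]
Each point of $\Omega$ has at most one large coordinate. Let $\ell(x,y)$ be the maximum of $0$ and the numbers $|x_i-y_i|$ for which $x_i$ or $y_i$ is large. Define
\[
\psi(x,y)=\min\Bigl\{M,\ \max_{i\ne l}\bigl((x_i-y_i)+(y_l-x_l)\bigr)-2M\Bigr\},\qquad\rho=\max\{\ell,\psi\}.
\]
The function $\rho$ is symmetric, nonnegative and zero on the diagonal. If $x_i$ is large, then $\rho(x,v)\ge x_i-v_i$ for all $v$. If $\rho(x,y)>M$, then up to swapping the points, $\rho(x,y)=x_i-y_i$ with $x_i$ large.

\begin{lemma}\label{lem:omega}
The function $\rho$ satisfies the hypotheses of Lemma~\ref{lem:shift} with $\delta=\frac32M$, $\nu=1$ and any $\mu\ge M$.
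\end{lemma}

\begin{proof}
We first show that $\rho(x,y)\le\rho(x,z)+\rho(z,y)+2M$. We may assume $\rho(x,y)=x_i-y_i$ with $x_i$ large. Then $x_i-z_i\le\rho(x,z)$. The remaining term $z_i-y_i$ is at most $\rho(z,y)$ if $z_i$ is large, and at most $2M$ otherwise.

Averaging this inequality shows that $\rho(x,y)$ and $\rho(z,w)$ are both at most $S+2M$. If one of them is at most $M$, their sum is therefore at most $S+3M$. If both exceed $M$, the same bound follows from Lemma~\ref{lem:two} with $K=4M$ and $\kappa=3M$. Here \eqref{eq:pair} holds because its premise implies $\psi(a,b)=M$.

For the geodesic condition we round $r$ and $s$ up. It then suffices to find, for integers $r,s\ge0$ with $r+s\ge\rho(x,y)$, a point $z\in\Omega$ with $\rho(x,z)\le r$ and $\rho(y,z)\le s$. Let $z_i$ be the maximum of $0$, of $x_i-r$ if $x_i$ is large, and of $y_i-s$ if $y_i$ is large. At most two coordinates of $z$ are positive. If two are, they have the form $x_i-r$ and $y_l-s$, and since $r+s\ge x_i-y_i$, their sum is at most $y_i+y_l\le4M$. Hence $z\in\Omega$.

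We have $z_i-x_i\le r$ for all $i$, because $y_i-s\le x_i+r$ when $y_i$ is large. We also have $x_i-z_i\le r$ if $x_i$ is large, and $x_i-z_i\le2M$ otherwise. It follows that $\ell(x,z)\le r$ and
\[\psi(x,z)\le\min\{M,\ \max\{r,2M\}+r-2M\}\le r .\]
The bound $\rho(y,z)\le s$ follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $f_i$ have $i$th coordinate $0$ and the other two coordinates equal to~$1$. For $i\ne l$ we have $\rho(e_i,e_l)=\rho(e_i,f_l)=4M-2$ and $\rho(f_i,f_l)\le M$. Every point $a$ other than $e_0,e_1,e_2$ has a coordinate $a_i=0$, and then $\rho(a,e_i)\ge4M-1$. By Lemmas~\ref{lem:omega} and~\ref{lem:shift}, for any $\mu\ge M$ we obtain a $\frac32M$-hyperbolic $(\mu+1)$-geodesic metric on $\Omega$ with a $2$-frame at scale $4M-2+2\mu$.

Put $\alpha=\frac{2\delta}{3(M+1)}$ and $\mu=\nu/\alpha-1$. The assumption $\nu\ge\frac23\delta$ gives $\mu\ge M$. After rescaling by $\alpha$, the space is $\delta$-hyperbolic and $\nu$-geodesic, and its frame has scale
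\[2\nu+\frac{M-1}{M+1}\cdot\frac83\,\delta .\]
Choose $M$ so that this exceeds $t$, scale the space down until the frame has scale $t$, and apply Lemma~\ref{lem:frame}.
\end{proof}

\begin{remark}\label{rem:open}
Fix $\delta,\nu>0$, and let $T_j^*$ be the least number that can replace $T_j$ in Theorem~\ref{thm:gradient}. A class born at $t$ in degree $j$ forces a critical $j$-simplex of diameter $t$. So for $j\ge4$ our results give
\[
\frac{4\delta}{2^j-1}\ \le\ 4\delta+2\nu-T_j^*\ \le\ \frac{64\,\delta}{\lfloor\log_2j\rfloor+16}.
\]
The exact value of $T_j^*$ remains open for $j\ge3$, and for $j=2$ when $\nu<\frac23\delta$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AV} H.~Adams and \v Z.~Virk. Lower bounds on the homology of Vietoris--Rips complexes of hypercube graphs. arXiv:2309.06222, 2023.

\bibitem{BR} U.~Bauer and F.~Roll. Gromov hyperbolicity, geodesic defect, and apparent pairs in Vietoris--Rips filtrations. In \emph{38th International Symposium on Computational Geometry}, LIPIcs 224, Article 15, 2022. Extended version: arXiv:2112.06781.

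\bibitem{CdSO} F.~Chazal, V.~de Silva, and S.~Oudot. Persistence stability for geometric complexes. \emph{Geom. Dedicata} 173:193--214, 2014.

\bibitem{Forman} R.~Forman. Morse theory for cell complexes. \emph{Adv. Math.} 134:90--145, 1998.

\bibitem{Gromov} M.~Gromov. Hyperbolic groups. In \emph{Essays in Group Theory}, pages 75--263. Springer, 1987.

\bibitem{Hersh} P.~Hersh. On optimizing discrete Morse functions. \emph{Adv. in Appl. Math.} 35:294--322, 2005.

\bibitem{HZ} S.~Hulbert and M.~C.~B.~Zaremsky. Word length, Morse theory, and Vietoris--Rips complexes. arXiv:2608.25614, 2026.

\bibitem{Jonsson} J.~Jonsson. \emph{Simplicial Complexes of Graphs}. Lecture Notes in Mathematics 1928. Springer, 2008.

\bibitem{KSS} J.~Kahn, M.~Saks, and D.~Sturtevant. A topological approach to evasiveness. \emph{Combinatorica} 4:297--306, 1984.

\bibitem{Lang} U.~Lang. Injective hulls of certain discrete metric spaces and groups. \emph{J. Topol. Anal.} 5:297--331, 2013.

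\bibitem{LMO} S.~Lim, F.~M\'emoli, and O.~B.~Okutan. Vietoris--Rips persistent homology, injective metric spaces, and the filling radius. \emph{Algebr. Geom. Topol.} 24:1019--1100, 2024.

\bibitem{MW} F.~M\'emoli and Q.~Wang. Critical diameters and Vietoris--Rips filtrations. arXiv:2609.33009, 2026.

\bibitem{Virk} \v Z.~Virk. 1-dimensional intrinsic persistence of geodesic spaces. \emph{J. Topol. Anal.} 12:169--207, 2020.

\bibitem{Zaremsky} M.~C.~B.~Zaremsky. Bestvina--Brady discrete Morse theory and Vietoris--Rips complexes. \emph{Amer. J. Math.} 144:1177--1200, 2022.

\end{thebibliography}

\end{document}
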